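\documentclass[a4paper,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\calK}{\mathcal K}
\newcommand{\calJ}{\mathcal J}
\newcommand{\bj}{\bm j}
\newcommand{\bw}{\bm w}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A short proof of the higher-order Godbersen conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the higher-order Godbersen conjectures, including their equality cases. First, we extend the inequality by $n$ free convex bodies and observe that every extremizer then satisfies the B\'ezout inequality for mixed volumes. Second, we test the latter on a longest chord and conclude that the extremizer is a simplex. The argument is the same in every order and does not use the Alexandrov--Fenchel inequality. Finally, we recover the special cases, the two weighted inequalities, and the bound for unbalanced joins that form the main results of Fry\v s and Kotrbat\'y.
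\end{abstract}

\maketitle

\section{Introduction}

In 1938, Godbersen \cite{Godbersen} predicted that simplices are the least symmetric convex bodies when asymmetry is measured by the mixed volumes of a body and its reflection. His conjecture and its higher-order generalizations were settled in 2026. This note gives an elementary proof of all of them at once.

Let $\calK(\RR^n)$ be the set of nonempty compact convex subsets of $\RR^n$, where $n\geq2$. We write $|\cdot|$ for volume, $V$ for mixed volume, and $K[j]$ for $j$ copies of $K$. Godbersen's inequality
\begin{equation}\label{eq:G}
V\big(-K[j],K[n-j]\big)\leq\binom nj|K|
\end{equation}
is a termwise form of the Rogers--Shephard inequality $|K-K|\leq\binom{2n}n|K|$, see \cite{RS57}.

For $p\in\NN$, let $\Delta_p\colon\RR^n\to(\RR^n)^p$ be the diagonal map and let $\iota_1,\dots,\iota_p$ be the coordinate inclusions. Schneider \cite{S70} extended the Rogers--Shephard inequality to the body
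$$D_pK:=-\Delta_pK+K^p=-\Delta_pK+\iota_1K+\dots+\iota_pK$$
by showing that $|D_pK|\leq\binom{np+n}n|K|^p$. The two decompositions of $D_pK$ lead to two termwise statements, for which we refer to Schneider \cite[p.~537]{S00} and Kotrbat\'y \cite{K25}. We formulate them so that $p=1$ gives the original conjecture of Godbersen.

\begin{con}\label{con:1}
Let $p\in\NN$ and $0\leq j\leq n$. Every $K\in\calK(\RR^n)$ satisfies
\begin{equation}\label{eq:con1}
V\big(-\Delta_pK[j],K^p[np-j]\big)\leq\binom nj|K|^p.
\end{equation}
Suppose that $\dim K=n$ and that either $0<j<n$, or $j=n$ and $p\geq2$. Then equality holds precisely when $K$ is a simplex.
\end{con}

Let $\calJ_p^n$ be the set of tuples $\bj=(j_0,\dots,j_p)$ of non-negative integers with sum $n$. Write $\binom n{\bj}$ for the multinomial coefficient and put
$$W_{p,K}(\bj):=V\big(-\Delta_pK[n-j_0],\iota_1K[n-j_1],\dots,\iota_pK[n-j_p]\big).$$

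\begin{con}\label{con:2}
Let $p\in\NN$ and $\bj\in\calJ_p^n$. Every $K\in\calK(\RR^n)$ satisfies
\begin{equation}\label{eq:con2}
W_{p,K}(\bj)\leq\frac{(n!)^p}{(np)!}\binom n{\bj}|K|^p.
\end{equation}
Suppose that $\dim K=n$ and $j_0,\dots,j_p<n$. Then equality holds precisely when $K$ is a simplex.
\end{con}

Kotrbat\'y \cite{K25} treated anti-blocking bodies. Fry\v s and Kotrbat\'y \cite[Theorem 1.4]{FK} obtained further cases, concerning dimensions $n\leq3$, bodies of constant width, symmetric bodies, and Cartesian products. Kotrbat\'y and Mouamine \cite{KM} derived \eqref{eq:G} from the inclusion $\Delta_2K\subset K^2$, found its extremizers among polytopes, and noted that their method also gives \eqref{eq:con2}.

The harder part is the equality case for general convex bodies, of which two proofs are known. Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW} determine what equality says about the support of a mixed area measure, using a result of van Handel and Wang \cite{vHW}, and then prove a characterization of simplices by their face lattice. Friedland, Putterman, and Szusterman \cite{FPS} combine the equality criterion for the Alexandrov--Fenchel inequality with the inequalities \eqref{eq:con2} of order $2p$, and so reduce the problem to the known extremizers of the Minkowski asymmetry measure.

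\subsection{Our results}

\subsubsection{The higher-order Godbersen conjectures}

We give a simpler proof of the following theorem of \cite{FKMW,FPS}. Each of the items (a)--(f) of \cite[Theorem 1.4]{FK} is a special case of it.

\begin{thm}\label{thm:main}
Conjectures \ref{con:1} and \ref{con:2} hold for all $n\geq2$ and $p\geq1$.
\end{thm}

The idea is to run the argument of \cite{KM} with arbitrary bodies on the diagonal. For $I\subset\{1,\dots,n\}$, let $L_I$ stand for the list $(L_i)_{i\in I}$.

\begin{prop}\label{pro:free}
Let $p\in\NN$ and $\bj\in\calJ_p^n$. All $K,L_1,\dots,L_n\in\calK(\RR^n)$ satisfy
\begin{equation}\label{eq:free}
\frac{(np)!}{(n!)^p}\,W_{p,K}(\bj)\,V(L_1,\dots,L_n)\leq\sum_{(I_0,\dots,I_p)}\ \prod_{l=0}^pV\big(L_{I_l},K[n-j_l]\big),
\end{equation}
where the sum runs over the $\binom n{\bj}$ ordered partitions of $\{1,\dots,n\}$ into blocks $I_l$ of size $j_l$.
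\end{prop}

Taking $L_1=\dots=L_n=K$ gives \eqref{eq:con2}. If $K$ is an extremizer of volume one, then \eqref{eq:free} bounds each mixed volume by an average of products of mixed volumes. A short induction turns this into the \emph{B\'ezout inequality}
\begin{equation}\label{eq:bezout}
V\big(L_1,\dots,L_s,K[n-s]\big)\leq\prod_{i=1}^sV\big(L_i,K[n-1]\big),\qquad 1\leq s\leq n.
\end{equation}
This implication is the new step. The case $s=n$ of \eqref{eq:bezout} and one integration then show that $K$ is a simplex. We need neither the Alexandrov--Fenchel nor the Brunn--Minkowski inequality, no area measure except that of $K$ itself, and no previously known characterization of simplices.

The other ingredients have precedents. Bodies other than $K$ are also placed on the diagonal in \cite{FPS}, whose authors mention an unpublished ``two-body Godbersen inequality'' of Fry\v s; we have not seen it, and it may overlap with Proposition \ref{pro:free}. Inequality \eqref{eq:bezout} was introduced by Soprunov and Zvavitch \cite{SZ}, who conjectured that it characterizes simplices. After partial results such as \cite{SSZ}, Langharst and Wang \cite{LW} proved this already for $s=2$. Their theorem could replace our Section \ref{s:equality}, but with $s=n$ at hand a direct argument takes only a few lines. Our test bodies $K\cap(K-tw)$ were prompted by the role of inner parallel bodies and the covariogram in \cite{LW}, and characterizations of simplices by longest chords go back to Martini \cite{Martini}. We claim no originality for these two ideas.

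\subsubsection{Weighted inequalities and unbalanced joins}

The remaining main results of Fry\v s and Kotrbat\'y \cite[Theorems 1.5, 1.7, and 1.9]{FK} follow quickly. For $p=1$ they go back to \cite{AP,AEFO}. We write $A\vee B:=\conv(A\cup B)$.

\begin{cor}\label{cor:weighted}
Let $p\in\NN$ and $t\in[0,1]$. Define $c_0,\dots,c_n$ either by $c_j:=t^j(1-t)^{n-j}$ or by
$$c_j:=\sum_{m=0}^{np-j}\binom{np-m}j\frac{(np)!\,n!}{m!\,(np+n-m)!}(1-t)^mt^{np-m}.$$
Then every $K\in\calK(\RR^n)$ satisfies
$$\sum_{j=0}^nc_jV\big(-\Delta_pK[j],K^p[np-j]\big)\leq|K|^p.$$
For $\dim K=n$ and $0<t<1$, equality forces $K$ to be a simplex.
\end{cor}

\begin{cor}\label{cor:join}
Let $p\in\NN$ and $t\in[0,1]$. Every $K\in\calK(\RR^n)$ containing the origin satisfies
$$\big|-t\Delta_pK\vee(1-t)K^p\big|\leq(1-t)^{n(p-1)}|K|^p.$$
For $\dim K=n$ and $0<t<1$, equality forces $K$ to be a simplex having the origin as a vertex.
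\end{cor}

\section{Preliminaries}

\subsection{Mixed volumes}

The facts below can be found in \cite[Chapter 5]{Schneider}. Mixed volumes are non-negative, symmetric, Minkowski multilinear, translation invariant, and monotone under inclusion. They do not change when one linear map of determinant $\pm1$ is applied to all arguments.

Let $E\subset\RR^N$ be a subspace of dimension $k$, where $0<k<N$, and let $\pi$ be the orthogonal projection onto $E^\perp$. For convex bodies $A_1,\dots,A_k\subset E$ and $B_1,\dots,B_{N-k}\subset\RR^N$, the projection formula \cite[Theorem 5.3.1]{Schneider} reads
\begin{equation}\label{eq:proj}
N!\,V(A_1,\dots,A_k,B_1,\dots,B_{N-k})=k!\,V(A_1,\dots,A_k)\cdot(N-k)!\,V(\pi B_1,\dots,\pi B_{N-k}).
\end{equation}
The mixed volumes on the right are taken in $E$ and $E^\perp$. In particular, a mixed volume vanishes if more than $k$ of its arguments lie in $E$.

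Let $h_L$ be the support function of $L$ and $S_K$ the surface area measure of $K$. Then
\begin{equation}\label{eq:minkowski}
V\big(L,K[n-1]\big)=\frac1n\int_{S^{n-1}}h_L\dd S_K\qquad\text{and}\qquad\int_{S^{n-1}}u\dd S_K(u)=0.
\end{equation}

\subsection{Higher-order difference body of a simplex}

Simplices attain equality in Schneider's inequality \cite{S70}; that is, an $n$-simplex $T\subset\RR^n$ satisfies
\begin{equation}\label{eq:simplex}
|D_pT|=\binom{np+n}n|T|^p.
\end{equation}
We recall the computation. Let $\alpha_0,\dots,\alpha_n$ be the linear parts of the barycentric coordinates of $T$, and for $\bw\in(\RR^n)^p$ put $m(\bw):=\sum_{i=0}^n\max\{0,-\alpha_i(w_1),\dots,-\alpha_i(w_p)\}$. The set $T\cap\bigcap_{l=1}^p(T-w_l)$ is a translate of $(1-m(\bw))T$ if $m(\bw)\leq1$, and is empty otherwise. Hence $D_pT=\{m\leq1\}$. Integrating the volume of this set over $\bw$ and using the homogeneity of $m$, we get
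$$|T|^{p+1}=|T|\int_{D_pT}\big(1-m(\bw)\big)^n\dd\bw=|T|\,|D_pT|\int_0^1n(1-r)^{n-1}r^{np}\dd r,$$
which is \eqref{eq:simplex}.

\section{From the higher-order Godbersen inequality to the B\'ezout inequality}

\begin{proof}[Proof of Proposition \ref{pro:free}]
Let $\kappa_0,\dots,\kappa_p$ be the coordinate inclusions of $\RR^n$ into $(\RR^n)^{p+1}$, and set
$$\Lambda:=(np+n)!\;V\big(\Delta_{p+1}L_1,\dots,\Delta_{p+1}L_n,\kappa_0K[n-j_0],\dots,\kappa_pK[n-j_p]\big).$$

First, apply the map $(x_0,\dots,x_p)\mapsto(x_0,x_1-x_0,\dots,x_p-x_0)$ of determinant one. It sends $\Delta_{p+1}L_i$ to $\kappa_0L_i$. Followed by the projection onto the last $p$ factors, it sends $\kappa_0K$ to $-\Delta_pK$ and $\kappa_lK$ to $\iota_lK$ for $l\geq1$. Thus \eqref{eq:proj} gives
$$\Lambda=n!\,V(L_1,\dots,L_n)\cdot(np)!\,W_{p,K}(\bj).$$

Second, replace each $\Delta_{p+1}L_i$ by the larger body $\kappa_0L_i+\dots+\kappa_pL_i$ and expand by multilinearity. The terms correspond to ordered partitions $(I_0,\dots,I_p)$ of $\{1,\dots,n\}$, where $i\in I_l$ means that $\kappa_lL_i$ is chosen. In such a term, $\#I_l+n-j_l$ arguments lie in $\kappa_l\RR^n$. The term therefore vanishes unless $\#I_l\leq j_l$ for all $l$, which means $\#I_l=j_l$ for all $l$. Repeated use of \eqref{eq:proj} on the remaining terms yields
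$$\Lambda\leq\sum_{(I_0,\dots,I_p)}\ \prod_{l=0}^pn!\,V\big(L_{I_l},K[n-j_l]\big),$$
and \eqref{eq:free} follows.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $|K|=1$, and suppose that equality holds in \eqref{eq:con2} for some $\bj\in\calJ_p^n$ with $j_0,\dots,j_p<n$. Then \eqref{eq:bezout} holds for $1\leq s\leq n$ and all $L_1,\dots,L_s\in\calK(\RR^n)$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let $s\geq2$, and denote the left and right sides of \eqref{eq:bezout} by $X$ and $Y$. Apply \eqref{eq:free} with $L_{s+1}=\dots=L_n=K$. By assumption, its left side is $\binom n{\bj}X$.

On the right side, a partition that keeps $1,\dots,s$ in a single block contributes exactly $X$, since the other factors equal $|K|=1$. For any other partition, each factor involves fewer than $s$ of the bodies $L_1,\dots,L_s$, so the contribution is at most $Y$ by the induction hypothesis. Let $q$ be the number of partitions of this second kind. At least two of the $j_l$ are positive, so some partition separates $1$ from $2$, and $q\geq1$. Now
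$$\binom n{\bj}X\leq\left(\binom n{\bj}-q\right)X+qY$$
gives $X\leq Y$.
\end{proof}

\section{Equality cases of the higher-order Godbersen inequalities}\label{s:equality}

By a \emph{longest chord} of $K$ we mean a segment in $K$ whose length is maximal among the segments in $K$ parallel to it. By compactness, there is one in every direction.

\begin{lemma}\label{lem:chord}
Let $|K|=1$, and suppose that \eqref{eq:bezout} holds for $s=n$ and all $L_1,\dots,L_n\in\calK(\RR^n)$. Then $V(A,K[n-1])=1$ for every longest chord $A$ of $K$.
\end{lemma}

\begin{proof}
Write $A=[x,x+w]$ and $a:=V(A,K[n-1])$. Monotonicity gives $a\leq1$. For $t\in[0,1]$, the body $K_t:=K\cap(K-tw)$ contains $x$ and satisfies $K_t+t[0,w]\subset K$. Hence
$$V\big(K_t,K[n-1]\big)\leq1-ta.$$
Let $\pi$ be the orthogonal projection onto $w^\perp$. The set $\pi K_t$ consists of the points over which the chord of $K$ has length at least $t\|w\|$, and no such chord is longer than $\|w\|$. Fubini's theorem, \eqref{eq:proj} with $k=1$, and \eqref{eq:bezout} therefore give
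$$1=\|w\|\int_0^1|\pi K_t|\dd t=n\int_0^1V\big(A,K_t[n-1]\big)\dd t\leq n\int_0^1a(1-ta)^{n-1}\dd t=1-(1-a)^n.$$
Thus $a=1$.
\end{proof}

\begin{lemma}\label{lem:simplex}
Let $|K|=1$. If $V(A,K[n-1])=1$ for every longest chord $A$ of $K$, then $K$ is a simplex.
\end{lemma}

\begin{proof}
By \eqref{eq:minkowski}, the origin lies in the convex hull of $\supp S_K$. Carath\'eodory's theorem provides $u_0,\dots,u_n\in\supp S_K$ and $\lambda_0,\dots,\lambda_n\geq0$, not all zero, with $\sum_i\lambda_iu_i=0$. The affine functions
$$f_i(z):=\lambda_i\big(h_K(u_i)-\langle z,u_i\rangle\big)$$
are non-negative on $K$, and their sum is constant. Evaluating it at an interior point of $K$ shows that the constant is positive, so after rescaling $\sum_if_i=1$.

Fix $k\in\{0,\dots,n\}$. There is a unit vector $e$ with $\langle e,u_i\rangle\geq0$ for all $i\neq k$: take it orthogonal to $n-1$ of these vectors and choose its sign. Let $A=[x_k,y_k]$ be a longest chord with $y_k-x_k$ a positive multiple of $e$. We have $h_A\leq h_K$, and by \eqref{eq:minkowski} and the hypothesis these continuous functions have the same integral against $S_K$. So they agree on $\supp S_K$, and
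$$h_K(u_i)=h_A(u_i)=\langle y_k,u_i\rangle,\qquad i\neq k.$$

We have found $y_0,\dots,y_n\in K$ with $f_i(y_k)=\delta_{ik}$. These points are therefore affinely independent, and $f_0,\dots,f_n$ are their barycentric coordinates. As all $f_i$ are non-negative on $K$, we conclude that $K=\conv\{y_0,\dots,y_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\dim K<n$, then $\dim D_pK<np$ and both sides of \eqref{eq:con1} and \eqref{eq:con2} vanish. So assume $\dim K=n$ and, by homogeneity, $|K|=1$. Proposition \ref{pro:free} with $L_1=\dots=L_n=K$ gives \eqref{eq:con2}. If equality holds and $j_0,\dots,j_p<n$, then $K$ is a simplex by Lemmas \ref{lem:bezout}, \ref{lem:chord}, and \ref{lem:simplex}.

The rest follows by summation. With $\binom{np}{n-\bj}:=\binom{np}{n-j_0,\dots,n-j_p}$, inequality \eqref{eq:con2} reads
\begin{equation}\label{eq:term}
\binom{np}{n-\bj}W_{p,K}(\bj)\leq\prod_{l=0}^p\binom n{j_l}.
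\end{equation}
Summed over all $\bj\in\calJ_p^n$, the left sides give $|D_pK|$ by multilinearity, and the right sides give $\binom{np+n}n$ by Vandermonde's identity. In view of \eqref{eq:simplex}, a simplex must attain equality in every term. This proves Conjecture \ref{con:2}.

Summing \eqref{eq:term} only over those $\bj$ with $j_0=n-j$, we obtain in the same way
$$\binom{np}jV\big(-\Delta_pK[j],K^p[np-j]\big)\leq\binom nj\binom{np}j,$$
with equality for simplices. This is \eqref{eq:con1}. Under the assumptions of Conjecture \ref{con:1} on $j$ and $p$, the sum contains a tuple with all entries below $n$, namely $(n-j,j,0,\dots,0)$ if $0<j<n$, and $(0,1,n-1,0,\dots,0)$ if $j=n$ and $p\geq2$. Hence only simplices attain equality.
\end{proof}

\section{Weighted inequalities and the unbalanced join of $-\Delta_pK$ and $K^p$}

\begin{proof}[Proof of Corollary \ref{cor:weighted}]
Both families of weights are non-negative and satisfy $\sum_j\binom njc_j=1$. For the first family, this is the binomial theorem. For the second, the identity $\sum_j\binom nj\binom{np-m}j=\binom{np+n-m}n$ reduces the sum to $\sum_m\binom{np}m(1-t)^mt^{np-m}=1$. So the inequality follows from \eqref{eq:con1}. If $0<t<1$, then $c_1>0$, and equality implies equality in \eqref{eq:con1} for $j=1$.
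\end{proof}

The last proof follows the method of Rogers and Shephard \cite{RS58}, as do those in \cite{AEFO,FK}.

\begin{proof}[Proof of Corollary \ref{cor:join}]
By continuity, we may assume $\dim K=n$ and $0<t<1$. Put
$$A:=(1-t)K^p,\qquad B:=-t\Delta_pK,\qquad C_s:=(1-s)A+sB,\qquad Q:=A\vee B=\bigcup_{s\in[0,1]}C_s.$$
Let $z\in C_{s_0}$, $y\in A\cap B$, and $r\in[0,1]$. Since $y\in C_\sigma$ for every $\sigma\in[0,1]$, the point $(1-r)z+ry$ belongs to $C_s$ for all $s\in(1-r)s_0+[0,r]$. Hence each point of $(1-r)Q+r(A\cap B)$ lies in $C_s$ for a set of parameters $s$ of measure at least $r$. As $0\in A\cap B$, Fubini's theorem gives
$$\int_0^1|C_s|\dd s\geq\int_0^1\big|(1-r)Q+r(A\cap B)\big|\dd r\geq\frac{|Q|}{np+1},$$
and the second inequality is strict unless $A\cap B=\{0\}$. On the other hand, by multilinearity and Corollary \ref{cor:weighted},
$$\int_0^1|C_s|\dd s=\frac{(1-t)^{n(p-1)}}{np+1}\sum_{j=0}^nt^j(1-t)^{n-j}V\big(-\Delta_pK[j],K^p[np-j]\big)\leq\frac{(1-t)^{n(p-1)}}{np+1}|K|^p.$$
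This proves the inequality. In the case of equality, $K$ is a simplex and $A\cap B=\{0\}$. If the origin were not a vertex, there would be $x\neq0$ with $\pm x\in K$, and $t(1-t)\Delta_p(x)$ would be a non-zero point of $A\cap B$.
\end{proof}

\end{document}
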